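\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks

\title{Asymptotic sampling distributions of every order\\ under the multi-locus coalescent with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For more than two loci, the expansion of the sampling distribution in inverse powers of the recombination rate $\rho$ has been known only to first order. We give an explicit formula for every coefficient, for any number of loci. At any fixed order and number of alleles, it can be evaluated in time polynomial in the sample size and the number of loci. We work out the second-order term in full and, for parent-independent and infinite-alleles mutation, solve the two-locus recursion left open by Jenkins and Song. We prove that the universality of the first two terms fails at every later order. Finally, we modify the expansion so that it converges geometrically to the exact distribution for every $\rho>0$.
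\end{abstract}

\section{Introduction}

Likelihood methods in population genetics rest on the probability of observing a given sample under the coalescent. At a single locus this probability is known for parent-independent mutation (PIM) \cite{Wr} and for the infinite-alleles model \cite{Ew}. With recombination, it solves a linear system whose size is exponential in the number of loci, and no general closed form is known.

Jenkins and Song \cite{JS09,JS10} proposed expanding the probability of a sample $\n$ for large population-scaled recombination rate $\rho$:
\begin{equation}\label{eq:exp}
q(\n)=q_0(\n)+\frac{q_1(\n)}{\rho}+\frac{q_2(\n)}{\rho^2}+\cdots.
\end{equation}
For two loci, they expressed $q_0$ and $q_1$ through one-locus sampling probabilities, by formulas that are the same for all mutation models. They called this property \emph{universality}. They also found $q_2$ up to a term determined by a recursion, which they did not solve. In \cite{JS12} they gave a recursive algorithm for all two-locus coefficients, observed that \eqref{eq:exp} can diverge, and recovered $q$ by Pad\'e approximation. For an arbitrary number of loci, Bhaskar and Song \cite{BS} found $q_0$ and $q_1$. Alberti \cite{Al}, building on the coupling in \cite{JFS}, rederived their formula and extended it to arbitrary recombination patterns. We know of no general formula beyond first order for three or more loci.

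The goal of this paper is to determine the whole expansion. We express every $q_k$ as a finite sum over walks with explicit weights (Theorem~\ref{thm:all}), and we reduce $q_2$ to a formula of the same kind as that of Bhaskar and Song (Theorem~\ref{thm:q2}). The only ingredients are one-locus quantities, all of which are elementary under PIM and infinite-alleles mutation. We then show that universality holds precisely for $k\le1$ (Theorem~\ref{thm:univ}), and we remove the assumption that $\rho$ is large (Theorem~\ref{thm:conv}). This last result is a convergent sequence with an explicit error bound. We do not obtain a finite closed form for $q$ itself.

Several of our tools are borrowed. The coordinates that diagonalize single-crossover recombination are due to Baake and Baake \cite{BB}, following Bennett \cite{Be} and Dawson \cite{Da}; for two loci they are the linkage disequilibria used in \cite{JS12}. Iterating fast and slow equations is the standard scheme for singularly perturbed Markov chains \cite{AFH}. The one-locus death process and eigenfunctions come from \cite{BEG,Gr79}. Theorem~\ref{thm:conv} combines uniformization with a splitting of a Markov kernel as in \cite{Nu}.

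Section~\ref{sec:prelim} sets out the model and notation, Section~\ref{sec:results} states the results, and Section~\ref{sec:example} treats a three-locus example. The proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

We use the model of \cite{BS}. There are $L\ge2$ linearly ordered loci. Locus $l$ has alleles $[K_l]=\{1,\dots,K_l\}$ with $K_l\ge 2$, mutation rate $\theta_l>0$, and an irreducible mutation matrix $P^{(l)}$ with stationary distribution $\pi^{(l)}$. PIM is the case $P^{(l)}_{ab}=\pi^{(l)}_b$. The recombination rate between loci $l$ and $l+1$ is $\rho_l=r_l\rho$, with $r_l>0$. For a nonempty set $X$ of loci, let $r(X)=\sum_{\min X\le l<\max X}r_l$.

A haplotype $h$ specifies an allele $h_l$ at each locus of a nonempty set $S(h)$. A configuration $\n=(n_h)$ records the multiplicities in an ordered sample $h^1,\dots,h^n$, and $\n^{(l)}$ is its marginal at locus $l$. We write $q(\n)$ for the stationary probability of the ordered sample and $p_l$ for the one-locus analogue.

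Let $x$ be the distribution of gametes in the population, let $x_h$ be the frequency of those agreeing with $h$ on $S(h)$, and put $x^{\n}=\prod_h x_h^{n_h}$. For a polynomial $F$, let $q(F)$ be the stationary mean of $F(x)$ in the Wright--Fisher diffusion, so that $q(x^{\n})=q(\n)$. The sampling recursion \cite{BS,GJL} reads
\begin{equation}\label{eq:stat}
q\big((A+\rho R)F\big)=0,\qquad A=C+M.
\end{equation}
Here coalescence acts by
\[
Cx^{\n}=2\sum_{i<j}\big(x_{h^i\vee h^j}-x_{h^i}x_{h^j}\big)\prod_{k\ne i,j}x_{h^k},
\]
where $h\vee h'$ is the merged haplotype and $x_{h\vee h'}=0$ if $h$ and $h'$ disagree at a common locus. Mutation and recombination obey the product rule, with
\[
Mx_h=\sum_{l\in S(h)}\theta_l\Big(\sum_aP^{(l)}_{a,h_l}x_{h[l\to a]}-x_h\Big),\qquad
Rx_h=\sum_{\min S(h)\le l<\max S(h)}r_l\big(x_{h_{\le l}}x_{h_{>l}}-x_h\big).
\]
In these formulas $h[l\to a]$ is $h$ with allele $a$ at locus $l$, and $h_{\le l}$, $h_{>l}$ are the two parts of $h$. Time is scaled so that each pair of lineages coalesces at rate $2$. We also use one standard consequence of the genealogical construction of the sample:
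\begin{itemize}
\item[$(*)$] If exactly one haplotype is specified at locus $l$, then its allele there has law $\pi^{(l)}$ and is independent of the rest of the sample.
\end{itemize}

\subsection{Notation}

We write $(z)_j=z(z+1)\cdots(z+j-1)$, $|\bu|=\sum_au_a$, and $\e_a$ for a unit vector.

\begin{definition}[Particles and cuts]
A \emph{particle} is a specified allele of a sampled haplotype, and $N$ is the number of particles. A \emph{gap} is a pair of consecutive particles on one haplotype. Cutting the sample at a set $J$ of gaps gives a configuration $\n/J$, and cutting all gaps gives $\sigma(\n)$. Let $\zeta(\n,\m)$ be the number of sets $J$ with $\n/J=\m$. A haplotype or configuration is \emph{linked} if it has a gap. Thus $r(\n):=\sum_hn_h\,r(S(h))$ is positive exactly when $\n$ is linked.
\end{definition}

\begin{definition}[$y^{\n}$, linkage disequilibria]
Put $y^{\n}=\sum_J(-1)^{|J|}x^{\n/J}$. Then $y^{\n}=\prod_hy_h^{n_h}$, where $y_h$ corresponds to the single haplotype $h$, and M\"obius inversion gives
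\begin{equation}\label{eq:zeta}
x^{\n}=\sum_{\m}\zeta(\n,\m)\,y^{\m}.
\end{equation}
When we extract coefficients, the $x_h$ are treated as indeterminates, so that the $y^{\m}$ form a basis.
\end{definition}

\begin{definition}[Independent loci]
Let $\Pi x^{\n}=x^{\sigma(\n)}$. This evaluates a polynomial at the product of the marginals of $x$, and $\Pi y^{\m}=0$ for linked $\m$. We call $F$ \emph{unlinked} if $F=\Pi F$. Let $C_l$ and $\cL_l$ be the one-locus versions of $C$ and $A$, acting on the allele frequencies at locus $l$, and let $\mu_l$ be the stationary law of those frequencies. Put $\cL=\sum_l\cL_l$ and $q_0(F)=\int\Pi F\,d(\mu_1\otimes\cdots\otimes\mu_L)$.
\end{definition}

\begin{definition}[$T_t^{(l)}$, one-locus transition weights]
Exponentiating the matrix of $\cL_l$ on monomials gives
\begin{equation}\label{eq:T}
e^{t\cL_l}x^{\bu}=\sum_{\bv}T^{(l)}_t(\bu,\bv)\,x^{\bv}.
\end{equation}
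The weight $T^{(l)}_t(\bu,\bv)$ is at most $K_l^{|\bv|}$ times the probability that $|\bu|$ lineages have $|\bv|$ ancestors at time $t$. It is therefore bounded, and it decays exponentially if $|\bv|\ge2$.
\end{definition}

\begin{definition}[$\delta$, $\gamma$ and $\langle\,\cdot\,\rangle$]
Suppose that haplotypes $i,j,k$ carry alleles $a,b,c$ at locus $l$, and write $x_a$ for the frequency of $a$ there. The following symbols replace the corresponding factors of $x^{\sigma(\n)}$:
\begin{align*}
\delta_l^{ij}:&\quad x_ax_b\ \mapsto\ \one_{a=b}\,x_a-x_ax_b,\\
\delta_l^{ijk}:&\quad x_ax_bx_c\ \mapsto\ \textstyle\sum_dx_d(\one_{d=a}-x_a)(\one_{d=b}-x_b)(\one_{d=c}-x_c),\\
\gamma_l^{ij}:&\quad x_ax_b\ \mapsto\ \textstyle\theta_l\sum_{d,e}x_dP^{(l)}_{de}(\one_{e=a}-\one_{d=a})(\one_{e=b}-\one_{d=b}).
\end{align*}
A symbol is zero if one of its haplotypes is unspecified at $l$. Put $\delta^{ij}_X=\prod_{l\in X}\delta_l^{ij}$. For a product of symbols acting on distinct particles, $\langle\,\cdot\,\rangle$ means that we make the replacements and apply $q_0$. The result is a product, over loci, of explicit linear combinations of values of $p_l$.
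\end{definition}

\begin{definition}[Strands]
A \emph{strand} $(i,Y)$ is the set of particles of haplotype $i$ at a nonempty set of loci $Y\subseteq S(h^i)$. Let $\cD$ be a set of disjoint strands, not all singletons, and let the sample fragment under the generator $R$. Define $\tau(\cD)$ as the expected total time during which each strand lies within one fragment and different strands lie in different fragments.
\end{definition}

This time is explicit. It is zero if the intervals spanned by two strands on the same haplotype meet. Otherwise, let $d_1,\dots,d_j$ be the recombination rates across the spaces between successive strands on a common haplotype, and let $r(\cD)=\sum_{(i,Y)\in\cD}r(Y)$. Since crossovers are independent,
\begin{equation}\label{eq:tau}
\tau(\cD)=\int_0^\infty e^{-r(\cD)t}\prod_{i=1}^j(1-e^{-d_it})\,dt=\sum_{I\subseteq[j]}\frac{(-1)^{|I|}}{r(\cD)+\sum_{i\in I}d_i}.
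\end{equation}

\section{Main results on expansions of arbitrary order}\label{sec:results}

\subsection{All coefficients}

A \emph{segment} is a nonempty run of consecutive particles on one haplotype. Given two disjoint segments $g,g'$ of a sample $\m$, cut the gaps at their ends. Let $c(g,g')$ be the number of gaps cut, and let $\m\setminus\{g,g'\}$ be the configuration of the pieces other than $g$ and $g'$.

\begin{proposition}\label{prop:basis}
We have $Ry^{\m}=-r(\m)y^{\m}$ and
\begin{align}
Ay^{\m}={}&2\sum_{\{g,g'\}}(-1)^{c(g,g')}\big(x_{g\vee g'}-x_gx_{g'}\big)\,y^{\m\setminus\{g,g'\}}\notag\\
&+\sum_hm_h\sum_{l\in S(h)}\theta_l\Big(\sum_aP^{(l)}_{a,h_l}\,y^{\m-\e_h+\e_{h[l\to a]}}-y^{\m}\Big).\label{eq:A}
\end{align}
\end{proposition}

Let $a(\m,\m')$ be the coefficient of $y^{\m'}$ in \eqref{eq:A}, after expanding $x_{g\vee g'}-x_gx_{g'}$ by \eqref{eq:zeta}. We assign a weight $w(\m,\m')$ to each step from one configuration to another.
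\begin{enumerate}
\item (Fast step) If $\m$ is linked, then $w(\m,\m')=a(\m,\m')/r(\m)$.
\item (Slow step) Let $\m$ be unlinked. Suppose that $\m'$ has exactly one linked haplotype, that it consists of alleles $a,b$ at two loci $l<l'$, and that $\m'$ has at least two particles at each of $l$ and $l'$. Then
\begin{equation}\label{eq:slowstep}
w(\m,\m')=2\,m'^{(l)}_a\,m'^{(l')}_b\int_0^\infty\prod_{j=1}^LT^{(j)}_t\big(\m^{(j)},\m'^{(j)}\big)\,dt.
\end{equation}
For all other $\m'$, $w(\m,\m')=0$.
\end{enumerate}

\begin{theorem}\label{thm:all}
For every $L\ge2$, every sample $\n$ and every $k\ge0$,
\begin{equation}\label{eq:walk}
q_k(\n)=\sum_{(\m_0,\dots,\m_d)}\zeta(\n,\m_0)\,\prod_{i=1}^dw(\m_{i-1},\m_i)\,\prod_{l=1}^Lp_l\big(\m_d^{(l)}\big).
\end{equation}
The sum is over all walks, of any length $d\ge0$, that take exactly $k$ fast steps and end at an unlinked configuration. Only finitely many walks contribute, and each of them takes at most $\lfloor k/2\rfloor$ slow steps.
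\end{theorem}

Most of these walks can be discarded or summed out.

\begin{corollary}\label{cor:poly}
Fix $k$ and a bound on the $K_l$. Then $q_k(\n)$ can be computed with a number of arithmetic operations polynomial in $n$ and $L$.
\end{corollary}

Under PIM, the integrals in \eqref{eq:slowstep} are elementary. Drop the locus index and put $\alpha_a=\theta\pi_a$ and $\lambda_s=s(s+\theta-1)$, so that $p(\bu)=\prod_a(\alpha_a)_{u_a}/(\theta)_{|\bu|}$. In place of the weights in \eqref{eq:T}, one may use those that vanish unless $\bv\le\bu$ and are then given by
\begin{equation}\label{eq:death}
T_t(\bu,\bv)=\frac{p(\bu)}{p(\bv)}\,\frac{\prod_a\binom{u_a}{v_a}}{\binom{|\bu|}{|\bv|}}\sum_{s=|\bv|}^{|\bu|}e^{-\lambda_st}\,\frac{\prod_{|\bv|<i\le|\bu|}\lambda_i}{\prod_{|\bv|\le i\le|\bu|,\ i\ne s}(\lambda_i-\lambda_s)}.
\end{equation}
Thus \eqref{eq:walk} becomes a finite sum of explicit rational functions of the parameters.

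\subsection{The second-order term}

In our notation, the theorem of Bhaskar and Song \cite{BS} is
\begin{equation}\label{eq:q1}
q_1(\n)=\sum_{i<j}\sum_{|X|\ge2}\frac{\langle\delta_X^{ij}\rangle}{r(X)}.
\end{equation}
The next term needs one further one-locus quantity,
\[
\varphi_l(t)=\int C_l\,e^{t\cL_l}x^{\n^{(l)}}\,d\mu_l .
\]
It measures the response of $p_l(\n^{(l)})$ to a small burst of genetic drift at time $t$ in the past.

\begin{theorem}\label{thm:q2}
For every $L\ge2$ and every sample $\n$, $q_2(\n)=\Sigma_0+\Sigma_2+\Sigma_3+\Sigma_4$, where
\begin{align*}
\Sigma_0&=\sum_{l<l'}\frac{4}{r(\{l,l'\})^2}\int_0^\infty\varphi_l(t)\varphi_{l'}(t)\,dt\prod_{j\ne l,l'}p_j(\n^{(j)}),\\
\Sigma_2&=\sum_{i<j}\sum_{|X|\ge2}\bigg[\frac{\beta(X)}{r(X)}\langle\delta_X^{ij}\rangle-\frac1{2r(X)^2}\sum_{l\in X}\big\langle\gamma_l^{ij}\delta^{ij}_{X\setminus\{l\}}\big\rangle\bigg],\\
\Sigma_3&=\sum_{\cD}\tau(\cD)\,\omega(\cD)\Big\langle\prod_{l\in Y}\delta_l^{I(l)}\Big\rangle,\\
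\Sigma_4&=\sum_{\cD}\tau(\cD)\Big(\frac2{r(X)}+\frac2{r(Y)}\Big)\big\langle\delta_X^{ij}\delta_Y^{kk'}\big\rangle .
\end{align*}
\begin{enumerate}
\item In $\Sigma_2$, $\beta(X)=(|X|-1)/r(X)-\sum_{l\in X}1/r(X\setminus\{l\})$, and the last sum is omitted if $|X|=2$.
\item In $\Sigma_3$, $\cD$ runs over sets of three disjoint strands whose locus sets $Y_1,Y_2,Y_3$ have a union $Y$ with $|Y|\ge2$, each locus of $Y$ lying in at least two of the sets. The set $I(l)$ consists of the haplotypes whose strand contains $l$. The weight is $\omega(\cD)=2/r(Y)$ if some $Y_s$ is a singleton, and $\omega(\cD)=\sum_{s=1}^32/r(Y_s)$ otherwise.
\item In $\Sigma_4$, $\cD$ runs over unordered pairs of couples $\{(i,X),(j,X)\}$ and $\{(k,Y),(k',Y)\}$ that form four disjoint strands with $|X|,|Y|\ge2$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:pim}
Under PIM at a locus with marginal sample $\bu$, we have $\varphi(t)=p(\bu)\sum_{s=2}^{|\bu|}c_se^{-\lambda_st}$, where
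\begin{equation}\label{eq:cs}
c_s=(2s+\theta-1)\sum_{j=0}^s(-1)^j\binom sj\frac{(s+\theta-1)_j}{(\theta+|\bu|)_j}\sum_a\frac{\alpha_a(\alpha_a+u_a)_j}{(\alpha_a)_j}.
\end{equation}
Hence, under PIM at loci $l$ and $l'$,
\begin{equation}\label{eq:double}
\int_0^\infty\varphi_l\,\varphi_{l'}\,dt=p_l(\n^{(l)})\,p_{l'}(\n^{(l')})\sum_{s=2}^{|\n^{(l)}|}\sum_{s'=2}^{|\n^{(l')}|}\frac{c^{(l)}_s\,c^{(l')}_{s'}}{s(s+\theta_l-1)+s'(s'+\theta_{l'}-1)}.
\end{equation}
\end{proposition}

\noindent\emph{Remark.} These results also cover the infinite-alleles model. Give each locus one unobserved allele, and label the classes of an infinite-alleles sample independently according to $\pi^{(l)}$. This produces a PIM sample. The PIM probability is therefore a polynomial of bounded degree in the $\pi_a^{(l)}$ of the observed alleles, and the coefficient of their product is the infinite-alleles probability. Extracting a coefficient is a finite linear combination of evaluations, so it commutes with the expansion in $\rho$. To obtain $q_k$, divide \eqref{eq:walk} by that product and let these $\pi_a^{(l)}$ tend to $0$. In \eqref{eq:double}, $p_l$ becomes the Ewens formula. The sum over $a$ in \eqref{eq:cs} becomes $\theta$ for $j=0$ and $\theta+\sum_a(u_a)_j/(j-1)!$ for $j\ge1$.

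\medskip
For $L=2$, $r_1=1$ and an unlinked sample, $q_2$ is four times \eqref{eq:double}. This solves the recursion in \cite[Theorem 3.2]{JS10} and the PIM case of the recursion in \cite[Theorem 2.1]{JS12}.

\subsection{The range of universality}

The denominator in \eqref{eq:double} couples the mutation rates of two loci. No rewriting can remove this coupling.

\begin{theorem}\label{thm:univ}
Assume PIM, and let $\n$ consist of two identical haplotypes specified only at locus $1$ and two identical haplotypes specified only at locus $2$. For every $k\ge2$, $q_k(\n)$ is not a finite sum of products $f(\theta_1)g(\theta_2)$, for any functions $f$ and $g$. Moreover, walks with $\lfloor k/2\rfloor$ slow steps contribute to $q_k(\n)$.
\end{theorem}

Consequently, a finite formula for $q_k$ in products of one-locus quantities, with coefficients independent of mutation, exists if and only if $k\le1$.

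\subsection{Convergence for every recombination rate}

Fix the sets $S(h^1),\dots,S(h^n)$, with $N\ge2$ particles in all. Put
\[
\Lambda=N\big(N+\max_l\theta_l\big),\qquad r_*=\min_lr_l,\qquad\varepsilon=1-\Big(\frac{\rho r_*}{\Lambda+\rho r_*}\Big)^N,\qquad\xi=\frac{\varepsilon\Lambda}{1-\varepsilon},
\]
and define the operators
\begin{gather*}
W=1+A/\Lambda,\qquad H=\Lambda(\Lambda-\rho R)^{-1},\qquad V=\int_0^\infty\xi e^{-\xi t}e^{t\cL}\,\Pi\,dt,\\
U=\varepsilon^{-1}W\big(H-(1-\varepsilon)\Pi\big)\big(\varepsilon+(1-\varepsilon)WV\big).
\end{gather*}
By Proposition~\ref{prop:basis}, $H$ multiplies $y^{\m}$ by $\Lambda/(\Lambda+\rho r(\m))$. The operators $W$ and $V$ are given by \eqref{eq:A} and \eqref{eq:T}. Thus $q^{[k]}(\n):=q_0(U^kx^{\n})$ is a finite sum built from the same ingredients as \eqref{eq:walk}, with shifted denominators.

\begin{theorem}\label{thm:conv}
For every $\rho>0$ and $k\ge0$, $q^{[k]}$ is a probability distribution on the ordered samples with the given specified loci, and
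\[
d_{\mathrm{TV}}\big(q,q^{[k]}\big)\le3L\,\eta^k,\qquad\text{where}\quad\eta=\frac{\varepsilon\Lambda}{2+\varepsilon\Lambda}\le\min\Big\{\frac{\Lambda}{\Lambda+2},\ \frac{N\Lambda^2}{2\rho r_*}\Big\}.
\]
Furthermore, $q(\n)-q^{[k]}(\n)=O(\rho^{-k-1})$ as $\rho\to\infty$.
\end{theorem}

So $q^{[k]}$ agrees with \eqref{eq:exp} through order $k$, and it converges to $q$ even where \eqref{eq:exp} diverges. The bound on $\eta$ is crude, and we do not claim that it is sharp.

\subsection{Arbitrary recombination patterns}

As in \cite{Al}, suppose instead that each lineage is split along each partition $\mathcal A$ of the loci at rate $\rho r_{\mathcal A}$. Let $r(X)$ be the sum of $r_{\mathcal A}$ over the partitions that split $X$, and assume that $r_*:=\min_{l\ne l'}r(\{l,l'\})>0$.

\begin{proposition}\label{prop:general}
In this model, Theorems~\ref{thm:q2} and~\ref{thm:conv} hold as stated, with $\tau$ given by its definition rather than by \eqref{eq:tau}. Theorem~\ref{thm:all} holds if a walk may also take splitting steps from a linked $\m$ to $\m'\ne\m$. Such a step does not count as fast, and its weight is the coefficient of $y^{\m'}$ in $Ry^{\m}/r(\m)$.
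\end{proposition}

\section{An explicit example: two haplotypes at three loci}\label{sec:example}

Take $L=3$ and two fully specified haplotypes. Write $r=r_1+r_2$ and $D_X=\langle\delta^{12}_X\rangle$. There are no four-strand terms. A three-strand term has a strand $X$ on one haplotype and divides $X$ into two strands on the other. If $|X|=2$, then $\tau=1/(2r(X))$. If $X=\{1,2,3\}$, then the divisions $1|23$, $12|3$ and $13|2$ give
\[
\tau=\frac1{r+r_2}-\frac1{2r},\qquad\tau=\frac1{r+r_1}-\frac1{2r},\qquad\tau=0,
\]
respectively. Under PIM and with two haplotypes, $\langle\gamma_l^{12}\delta^{12}_{X\setminus\{l\}}\rangle=2(1+\theta_l)D_X$, and \eqref{eq:double} has a single term. Theorem~\ref{thm:q2} then gives
\begin{align*}
q_2(\n)={}&\sum_{l<l'}\frac{D_{\{l,l'\}}}{r(\{l,l'\})^2}\Big[1-\theta_l-\theta_{l'}+\frac8{2+\theta_l+\theta_{l'}}\Big]\\
&+D_{\{1,2,3\}}\Big[\frac4{r(r+r_1)}+\frac4{r(r+r_2)}-\frac{6+\theta_1+\theta_2+\theta_3}{r^2}-\frac1{r_1r_2}\Big].
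\end{align*}
The first bracket agrees with the expansion of the exact two-locus covariance $v_2$ determined by \eqref{eq:three} below.

\section{Proofs of main results}\label{sec:proofs}

None of our operators increases the number of particles at a locus. Every computation below therefore takes place in a finite-dimensional space of polynomials.

\subsection{Proof of Proposition~\ref{prop:basis}}

On the span of the formal cuts of $\m$, let $\kappa_j$ cut gap $j$, and let $d_j$ be the recombination rate across that gap. The $\kappa_j$ are commuting idempotents. We have $R=\sum_jd_j(\kappa_j-1)$ and $y^{\m}=\prod_j(1-\kappa_j)x^{\m}$. Since $\kappa_j(1-\kappa_j)=0$ and $\sum_jd_j=r(\m)$, the first claim follows.

Next, apply $C$ to $y^{\m}=\sum_J(-1)^{|J|}x^{\m/J}$ and group the terms by the two pieces $g,g'$ that coalesce. These segments are pieces of $\m/J$ exactly when $J$ contains the $c(g,g')$ gaps at their ends and no gap inside them. The signed sum over the remaining gaps is $y^{\m\setminus\{g,g'\}}$. This gives the first line of \eqref{eq:A}. The second line holds because changing an allele commutes with cutting. \qed

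\subsection{Proof of Theorem~\ref{thm:all}}

\begin{lemma}\label{lem:defect}
For every sample,
\begin{equation}\label{eq:defect}
\Pi Ax^{\n}=\cL x^{\sigma(\n)}+2\sum_{i<j}\sum_{|X|\ge2}\delta_X^{ij}\,x^{\sigma(\n)}.
\end{equation}
\end{lemma}

\begin{proof}
Mutation commutes with $\Pi$. Merging haplotypes $i$ and $j$ and then applying $\Pi$ gives $\prod_l(1+\delta_l^{ij})x^{\sigma(\n)}$. Hence $\Pi Cx^{\n}=2\sum_{i<j}\sum_{X\ne\varnothing}\delta_X^{ij}x^{\sigma(\n)}$. The terms with $|X|=1$ make up $\sum_lC_lx^{\sigma(\n)}$.
\end{proof}

On unlinked polynomials, put $B=A-\cL$. This operator accounts for coalescences of particles at different loci. For an unlinked configuration $\bv$,
\begin{equation}\label{eq:B}
Bx^{\bv}=2\sum_{l<l'}\sum_{a,b}v_a^{(l)}v_b^{(l')}\,y^{\bv[la,l'b]},
\end{equation}
where $\bv[la,l'b]$ joins a particle $a$ at locus $l$ and a particle $b$ at locus $l'$ into one haplotype. In particular, $\Pi B=0$.

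\begin{lemma}\label{lem:slow}
If $F$ is unlinked, then $q(F)=q_0(F)+q\big(\int_0^\infty Be^{t\cL}F\,dt\big)$.
\end{lemma}

\begin{proof}
Put $F_t=e^{t\cL}F$. Since $RF_t=0$, equation \eqref{eq:stat} gives $\frac d{dt}q(F_t)=q(\cL F_t)=-q(BF_t)$. By ergodicity at each locus, $F_t$ converges exponentially fast to the constant $q_0(F)$, which $B$ annihilates. Integrating over $t$ proves the claim.
\end{proof}

If $\m$ is linked, then \eqref{eq:stat} and Proposition~\ref{prop:basis} give
\begin{equation}\label{eq:fasteq}
q(y^{\m})=\rho^{-1}\sum_{\m'}w(\m,\m')\,q(y^{\m'}).
\end{equation}
If $\m$ is unlinked, insert \eqref{eq:T} and \eqref{eq:B} into Lemma~\ref{lem:slow}. By $(*)$, $q(y^{\bv[la,l'b]})=0$ whenever $\bv$ has only one particle at $l$ or at $l'$. The other terms decay exponentially and can be integrated separately, which yields
\begin{equation}\label{eq:sloweq}
q(y^{\m})=\prod_lp_l(\m^{(l)})+\sum_{\m'}w(\m,\m')\,q(y^{\m'}).
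\end{equation}

Start from \eqref{eq:zeta} and substitute \eqref{eq:fasteq} and \eqref{eq:sloweq} repeatedly, stopping each term once \eqref{eq:fasteq} has been used $k+1$ times. The process terminates, because a slow step always leads to a linked configuration. The completed terms are the walks in \eqref{eq:walk} with $j\le k$ fast steps, multiplied by $\rho^{-j}$. Each of the finitely many stopped terms is a constant times $\rho^{-k-1}q(y^{\m})$, and $|q(y^{\m})|\le2^N$. This proves both the expansion \eqref{eq:exp} and formula \eqref{eq:walk}.

A slow step ends at a configuration $\m'$ with a single linked haplotype, which has two particles. The double sum in \eqref{eq:defect} vanishes for both monomials of $y^{\m'}$, so $\Pi Ay^{\m'}=\cL\Pi y^{\m'}=0$. Hence $a(\m',\m'')=0$ for all unlinked $\m''$. Each slow step is thus followed by at least two fast steps, which gives the bound $\lfloor k/2\rfloor$.

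Finally, this argument uses only the identity \eqref{eq:T}, as an identity between functions, and the boundedness and decay of its weights. Under PIM,
\[
\cL_l\frac{x^{\bu}}{p(\bu)}=\lambda_{|\bu|}\sum_a\frac{u_a}{|\bu|}\Big(\frac{x^{\bu-\e_a}}{p(\bu-\e_a)}-\frac{x^{\bu}}{p(\bu)}\Big).
\]
The right side is the generator of a death process that removes a uniformly chosen individual at rate $\lambda_{|\bu|}$. Its transition probabilities give \eqref{eq:death}, so those weights may be used as well. \qed

\medskip
We record two consequences for later use. Each $q_k$ is a linear functional on polynomials, and \eqref{eq:stat} gives $q_k(-RF)=q_{k-1}(AF)$ for $k\ge1$. Since $F-\Pi F=-\int_0^\infty Re^{tR}F\,dt$, this identity and Lemma~\ref{lem:slow} imply that, for $k\ge1$,
\begin{equation}\label{eq:two}
q_k(F)-q_k(\Pi F)=\int_0^\infty q_{k-1}(Ae^{tR}F)\,dt,\qquad q_k(\Pi F)=\int_0^\infty q_k(Be^{t\cL}\Pi F)\,dt.
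\end{equation}

\subsection{Proof of Corollary~\ref{cor:poly}}

By \eqref{eq:A}, a fast step reduces the number of linked haplotypes by at most two. Every configuration in a contributing walk therefore has at most $2k$ linked haplotypes. A set of cuts leaving at most $2k$ linked pieces is determined by those pieces, so there are at most $(N^2+1)^{2k}$ such sets. This bounds the number of choices both for $\m_0$ and for the expansion of each $x_{g\vee g'}-x_gx_{g'}$. There are at most $N^4$ pairs $\{g,g'\}$ and $O(N)$ mutation terms. Since $N\le nL$, the portion of a walk up to its first unlinked configuration $\m$ can be chosen in polynomially many ways. The continuations sum to $q_j(\m)$ for some $j\le k$, so it remains to compute this number.

Let $\cV_d$ be the span of the products $G\prod_{l\in Y}f_l$ with $|Y|\ge d$, where $f_l$ is a polynomial in the allele frequencies at locus $l$ with $q_0(f_l)=0$, and $G$ involves no locus of $Y$. The operators $e^{tR}$, $\Pi$ and $e^{t\cL}\Pi$ preserve $\cV_d$. The operators $A$ and $B\Pi$ map $\cV_d$ into $\cV_{d-2}$, because a second-order differential operator acts on at most two of the $f_l$ in each term. By \eqref{eq:two} and $\Pi B=0$,
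\[
q_j(F)=\int_0^\infty q_{j-1}\Big(Ae^{sR}\Big[F+\int_0^\infty Be^{t\cL}\Pi F\,dt\Big]\Big)ds.
\]
Since $q_0$ vanishes on $\cV_1$, induction shows that $q_j$ vanishes on $\cV_{4j+1}$.

Now write $x^{\m}=\prod_l\big(p_l(\m^{(l)})+f_l\big)$ and expand. Only terms with at most $4k$ factors $f_l$ survive. This reduces $q_j(\m)$ to polynomially many problems, each on at most $4k$ loci. In each of them the number of configurations is polynomial in $n$, so \eqref{eq:walk} can be evaluated by multiplying matrices of polynomial size. The integrals in \eqref{eq:slowstep} are entries of the inverse of the matrix of $-\cL$, restricted to unlinked configurations with at least two particles at some locus. The $p_l$ also solve linear systems of polynomial size. \qed

\subsection{Proof of Theorem~\ref{thm:q2}}

Write $F=x^{\n}$. The polynomial $e^{tR}F$ is the expectation of the monomial of the sample after it has fragmented for time $t$.

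\medskip\noindent\emph{Step 1: first order.}
Since $q_0\cL=0$, Lemma~\ref{lem:defect} gives $q_0(AF)=2\sum_{i<j}\sum_{|X|\ge2}\langle\delta_X^{ij}\rangle$. In the fragmented sample, such a term persists as long as $(i,X)$ and $(j,X)$ are both intact, which is an expected time $1/(2r(X))$. By \eqref{eq:two}, $q_1(F)-q_1(\Pi F)$ equals the right side of \eqref{eq:q1}. That expression vanishes when at most one haplotype is linked. Hence $q_1B=0$, and so $q_1\Pi=0$ by \eqref{eq:two}. This recovers \eqref{eq:q1}, which we write as
\[
q_1(F)=q_0(QF),\qquad QF=\sum_{i<j}\sum_{|X|\ge2}\frac{\delta_X^{ij}\,\Pi F}{r(X)}.
\]

\medskip\noindent\emph{Step 2: computation of $q_1(AF)$.}
We use $q_1(AF)=q_0(QAF-\cL QF)$. Below, the factor $\Pi F$ is suppressed, different letters denote different haplotypes, and $|X|\ge2$.

At a single locus, write $x(f)$ for the mean of a function $f$ of the allele, $\Cov$ for the covariance, and $\kappa$ for the third joint central moment. A particle is represented by the indicator of its allele, an unspecified allele by the constant $1$, and a merger by the product of the two functions. Then $\delta^{ij}_l$ and $\delta_l^{ijk}$ insert $\Cov$ and $\kappa$, and
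\begin{equation}\label{eq:cov}
\begin{aligned}
x(fg)&=x(f)x(g)+\Cov(f,g),\\
\Cov(fg,h)&=x(g)\Cov(f,h)+x(f)\Cov(g,h)+\kappa(f,g,h).
\end{aligned}
\end{equation}

Let $\mathsf m=\theta_l(P^{(l)}-1)$, so that $Mx(f)=x(\mathsf mf)$. Then
\[
M\Cov(f,g)-\Cov(\mathsf mf,g)-\Cov(f,\mathsf mg)=x\big(\mathsf m(fg)-f\,\mathsf mg-g\,\mathsf mf\big),
\]
and the right side is the factor inserted by $\gamma_l^{ij}$. The mutation terms of $QAF-\cL QF$ are therefore
\begin{equation}\label{eq:mut}
QMF-MQF=-\sum_{i<j}\sum_X\frac1{r(X)}\sum_{l\in X}\gamma_l^{ij}\delta^{ij}_{X\setminus\{l\}}.
\end{equation}

For coalescence, compare the terms of $Q$ before and after haplotypes $i$ and $j$ merge. The pair $\{i,j\}$ disappears, the pairs $\{i,k\}$ and $\{j,k\}$ become one pair, and every other pair survives. By \eqref{eq:cov},
\begin{align}
QCF=\sum_{i<j}\sum_X\frac2{r(X)}\bigg\{&-\delta_X^{ij}+\sum_{k<k'}\sum_{Y\ne\varnothing}\delta_Y^{ij}\delta_X^{kk'}\notag\\
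&+\sum_k\Big[\prod_{l\in X}\big(\delta_l^{ik}+\delta_l^{jk}+\delta_l^{ijk}\big)\prod_{l\notin X}\big(1+\delta_l^{ij}\big)-\delta_X^{ik}-\delta_X^{jk}\Big]\bigg\}.\label{eq:QC}
\end{align}

It remains to subtract $\sum_lC_lQF$. We have $C_l(GG')=GC_lG'+G'C_lG+2\Gamma(G,G')$, where $\Gamma$ obeys the product rule in each argument and $\Gamma(x(f),x(g))=\Cov(f,g)$. It follows that $C_l\Cov(f,g)=-2\Cov(f,g)$ and, by \eqref{eq:cov}, that $\Gamma(\Cov(f,g),x(h))=\kappa(f,g,h)$. Thus
\begin{align}
\sum_lC_lQF=\sum_{k<k'}\sum_X\frac2{r(X)}\bigg\{&-|X|\,\delta_X^{kk'}+\sum_{l\notin X}\delta^{kk'}_{X\cup\{l\}}+\sum_{i<j}\sum_l\delta_l^{ij}\delta_X^{kk'}\notag\\
&+\sum_i\Big[\sum_{l\notin X}\big(\delta_l^{ik}+\delta_l^{ik'}\big)\delta_X^{kk'}+\sum_{l\in X}\delta_l^{ikk'}\delta^{kk'}_{X\setminus\{l\}}\Big]\bigg\}.\label{eq:CQ}
\end{align}
We sort the difference of \eqref{eq:QC} and \eqref{eq:CQ} by the number of haplotypes involved.
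\begin{enumerate}
\item \textbf{Two haplotypes.} The coefficient of $\delta_X^{ij}$ is $2\beta(X)$.
\item \textbf{Four haplotypes.} The terms with $|Y|=1$ cancel. Each unordered pair of couples then occurs twice, with total coefficient $2/r(X)+2/r(Y)$.
\item \textbf{Three haplotypes.} Expand the square bracket in \eqref{eq:QC}, and record the sets $Y_i$, $Y_j$ and $Y_k=X$ of loci at which $i$, $j$ and $k$ occur. Every triple of sets with $Y_k=X$ and with no locus in exactly one set appears once. The two subtracted terms remove the cases $Y_i=\varnothing$ and $Y_j=\varnothing$. A three-strand diagram therefore receives $2/r(Y_s)$ for each of its strands with $|Y_s|\ge2$.

The square bracket in \eqref{eq:CQ} lists, once each, the diagrams with exactly one singleton strand $\{l\}$. Their other two locus sets are either $X\cup\{l\}$ and $X$, or $X$ and $X$. Subtracting $2/r(X)$ leaves $2/r(Y)$ in both cases, where $Y$ is the union. A diagram with two singletons has $Y$ as its third set, and it also receives $2/r(Y)$. The coefficient is thus $\omega(\cD)$ in all cases.
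\end{enumerate}

\medskip\noindent\emph{Step 3: integration over fragmentation.}
Apply Step 2 to the fragmented sample. The coefficient and the bracket of a diagram depend only on its strands. The diagram is present exactly when its strands are intact and lie in different fragments. Integrating over time in \eqref{eq:two} therefore multiplies it by $\tau(\cD)$, which equals $1/(2r(X))$ for the two-strand terms, including \eqref{eq:mut}. We obtain
\begin{equation}\label{eq:fastpart}
q_2(F)-q_2(\Pi F)=\Sigma_2+\Sigma_3+\Sigma_4.
\end{equation}

\medskip\noindent\emph{Step 4: the unlinked part.}
Apply \eqref{eq:fastpart} to a sample whose only linked haplotype joins a particle $k$ at locus $l$ to a particle $k'$ at locus $l'$. The only diagrams consist of that haplotype, another particle $i$ at $l$, and another particle $j$ at $l'$. Each has $\tau\omega=2/r(\{l,l'\})^2$. On unlinked monomials $C_l=\sum_{i\ne k}\delta_l^{ik}$, with the sum over ordered pairs. Summing over $k$ and $k'$ in \eqref{eq:B} gives, for unlinked $G$,
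\[
q_2(BG)=\sum_{l<l'}\frac4{r(\{l,l'\})^2}\,q_0(C_lC_{l'}G).
\]
Take $G=e^{t\cL}\Pi F=\prod_je^{t\cL_j}x^{\n^{(j)}}$. Since $\mu_j$ is invariant under $e^{t\cL_j}$, the second identity in \eqref{eq:two} gives $q_2(\Pi F)=\Sigma_0$. \qed

\subsection{Proof of Proposition~\ref{prop:pim}}

Here $\mu$ is the Dirichlet distribution with parameters $(\alpha_a)$. Both sides of the formula for $\varphi(t)$ are real-analytic in $(\alpha_a)\in(0,\infty)^K$, so we may assume that every $\alpha_a>2$. Put
\[
\psi=\sum_a\frac{\alpha_a(\alpha_a-1)}{x_a}-\theta(\theta-1)\ \in L^2(\mu).
\]
Then $\mu(CG)=\mu(\psi G)$ for every polynomial $G$. For $G=x^{\bv}$, this follows from
\[
\mu\Big(\frac{x^{\bv}}{x_a}\Big)=p(\bv)\,\frac{\theta+|\bv|-1}{\alpha_a+v_a-1},\qquad\frac{v(v-1)}{\alpha+v-1}=v-\alpha+\frac{\alpha(\alpha-1)}{\alpha+v-1}.
\]

Fix an allele and write $\alpha=\alpha_a$. The Jacobi polynomials $G_s(x_a)={}_2F_1(-s,s+\theta-1;\alpha;x_a)$ form a complete orthogonal system for the beta law of $x_a$. They satisfy $\cL_lG_s=-\lambda_sG_s$ and, for $s\ge1$,
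\[
\mu(G_s^2)=\frac{s!\,(\theta-\alpha)_s}{(2s+\theta-1)(\theta)_{s-1}(\alpha)_s}.
\]
Termwise integration and the Pfaff--Saalsch\"utz sum give
\[
\mu\Big(\frac{G_s}{x_a}\Big)=\frac{\theta-1}{\alpha-1}\,{}_3F_2(-s,s+\theta-1,\alpha-1;\alpha,\theta-1;1)=\frac{\theta-1}{\alpha-1}\cdot\frac{s!\,(\theta-\alpha)_s}{(\alpha)_s(\theta-1)_s};
\]
see \cite[Chapter 2]{AAR} for these classical facts. Hence, in $L^2(\mu)$,
\[
\frac{\alpha(\alpha-1)}{x_a}=\alpha(\theta-1)+\alpha\sum_{s\ge1}(2s+\theta-1)G_s(x_a).
\]
When we sum over $a$, the constant terms cancel the constant in $\psi$. Since $\cL_l$ is symmetric with respect to $\mu$,
\[
\varphi(t)=\mu\big(\psi\,e^{t\cL_l}x^{\bu}\big)=\sum_{s\ge1}(2s+\theta-1)e^{-\lambda_st}\sum_a\alpha_a\,\mu\big(G_s(x_a)x^{\bu}\big).
\]
The terms with $s>|\bu|$ vanish, because $-\lambda_s$ is not an eigenvalue of $\cL_l$ on polynomials of degree at most $|\bu|$. The term $s=1$ vanishes because $\sum_a\alpha_aG_1(x_a)=\sum_a(\alpha_a-\theta x_a)=0$. Finally, $\mu(x_a^jx^{\bu})=p(\bu)(\alpha_a+u_a)_j/(\theta+|\bu|)_j$ gives \eqref{eq:cs}, and integration gives \eqref{eq:double}. \qed

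\subsection{Proof of Theorem~\ref{thm:univ}}

We may take $r_1=1$. Let $Z_l$ indicate that the two lineages at locus $l$ coalesce before either mutates, so that $\mathbb EZ_l=1/(1+\theta_l)$. Given the genealogy and the mutation times, both lineages carry allele $a$ with probability $\pi_a^2+\pi_a(1-\pi_a)Z_l$, independently for the two loci. Thus $q(\n)-q_0(\n)$ is a positive constant, depending only on $\pi^{(1)}$ and $\pi^{(2)}$, times the covariance of $Z_1$ and $Z_2$.

Let $v_i$ be this covariance when $i$ lineages are initially linked. Put $\Theta=\theta_1+\theta_2$ and $D=\theta_1\theta_2/[(1+\theta_1)(1+\theta_2)]$. Conditioning on the first event, as in \cite{Gr81}, gives
\begin{equation}\label{eq:three}
(6+\Theta)v_0=4v_1,\qquad\big(3+\Theta+\tfrac\rho2\big)v_1=\tfrac\rho2v_0+v_2,\qquad(1+\Theta+\rho)v_2=\rho v_1+D.
\end{equation}
The solution has
\[
v_0=\frac{8D/(2+\Theta)}{\rho^2+(13+3\Theta)\rho+\chi},\qquad\chi=\frac{2(1+\Theta)(3+\Theta)(6+\Theta)}{2+\Theta}.
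\]
For $k\ge2$, the coefficient of $\rho^{-k}$ in $v_0$ is
\[
\frac{8D}{2+\Theta}\sum_{j=0}^{\lfloor k/2\rfloor-1}(-1)^{k-j}\binom{k-2-j}{j}(13+3\Theta)^{k-2-2j}\chi^j.
\]
For fixed $\theta_2>0$, this rational function of $\theta_1$ has a pole of order exactly $\lfloor k/2\rfloor$ at $\theta_1=-2-\theta_2$. Its only other possible pole is at $\theta_1=-1$. The functions obtained from distinct values of $\theta_2$ are therefore linearly independent on $(0,\infty)$. For a finite sum of products $f(\theta_1)g(\theta_2)$, they would span a finite-dimensional space. This proves the first claim.

By \eqref{eq:death}, each slow step contributes at most a simple pole at $\theta_1=-2-\theta_2$, and the other factors in \eqref{eq:walk} contribute none. Walks with $\lfloor k/2\rfloor$ slow steps must therefore contribute. \qed

\subsection{Proof of Theorem~\ref{thm:conv}}

Define a \emph{state} to be a list of lineages, carrying at most $N$ particles in all, together with a function from the alleles of those particles to $[0,1]$. The polynomial of a state is the mean of that function when the lineages are sampled independently from $x$. It takes values in $[0,1]$. For any set $E$ of ordered samples, the indicator of $E$ defines a state, whose polynomial we call $F_E$.

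We first realize the operators as Markov kernels on states. The operator $\Pi$ separates all particles, and $H$ runs recombination for an exponential time of rate $\Lambda$. The operator $W$ makes at most one move. With probability $2/\Lambda$ per pair it merges two lineages, identifying their particles at common loci. With probability $\theta_l/\Lambda$ per particle at locus $l$ it applies $P^{(l)}$ to that argument of the function. These probabilities sum to at most $1$.

A linked state splits at rate at least $\rho r_*$, and at most $N$ splits separate all particles. So $H$ separates all particles with probability at least $1-\varepsilon$. It follows that $H'=(H-(1-\varepsilon)\Pi)/\varepsilon$ is also a Markov kernel. Lemma~\ref{lem:defect} gives $\Pi W\Pi=(1+\cL/\Lambda)\Pi$, and summing a geometric series shows that
\begin{equation}\label{eq:U}
U=WH'\sum_{j\ge0}\varepsilon(1-\varepsilon)^j(W\Pi)^j.
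\end{equation}
Thus $U$ is a Markov kernel, and $q^{[k]}$ is a probability distribution.

Equation \eqref{eq:stat} can be written as $q(\Lambda-\rho R)=\Lambda qW$, or $q=qWH$. Hence $q\big(1-(1-\varepsilon)W\Pi\big)=\varepsilon qWH'$, and \eqref{eq:U} gives $qU=q$. Consequently,
\[
q(E)-q^{[k]}(E)=(q-q_0)(U^kF_E).
\]
The right side is the expectation of $q-q_0$ on the polynomial of the state reached after $k$ steps of $U$. On every state $|q-q_0|\le1$. By $(*)$, $q-q_0$ vanishes on states with at most one particle at each locus.

By \eqref{eq:U}, $k$ steps of $U$ contain $\nu$ steps of $W$, where $\nu$ is a sum of $k$ independent geometric variables on $\{1,2,\dots\}$ with parameter $\varepsilon$. The kernels $\Pi$ and $H'$ do not change the number $j$ of particles at a locus. A step of $W$ lowers it by one with probability $j(j-1)/\Lambda$, whatever the rest of the state. For $j\ge1$, such a step multiplies the mean of $(j-1)/(j+1)$ by $1-2/\Lambda$, and this function is at least $1/3$ when $j\ge2$. The probability that some locus retains two or more particles is therefore at most
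\[
3L\,\mathbb E\Big(1-\frac2\Lambda\Big)^\nu=3L\Big(\frac{\varepsilon(\Lambda-2)}{2+\varepsilon(\Lambda-2)}\Big)^k\le3L\,\eta^k.
\]
This proves the total variation bound. The bounds on $\eta$ follow from $\varepsilon\le\min\{1,N\Lambda/(\rho r_*)\}$.

Finally, the polynomial of a state is a combination of boundedly many monomials with coefficients in $[0,1]$. Hence $q-q_0=O(\rho^{-1})$ uniformly over states. Using this bound in place of $|q-q_0|\le1$ gives the error $O(\rho^{-k-1})$. \qed

\subsection{Proof of Proposition~\ref{prop:general}}

The polynomial $Rx^{\m}+r(\m)x^{\m}$ is a combination of monomials of proper refinements of $\m$. The change of basis from $x^{\m}$ to $y^{\m}$ is unitriangular for the refinement order. Hence $Ry^{\m}+r(\m)y^{\m}$ is a combination of the $y^{\m'}$ with $\m'$ a proper refinement of $\m$. For linked $\m$, the only unlinked refinement is $\sigma(\m)$, and its coefficient is zero because $\Pi R=0$.

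Equation \eqref{eq:fasteq} therefore acquires the splitting steps, with no factor $\rho^{-1}$. These steps stay among linked configurations, and at most $N$ of them can occur in succession. The rest of the proof of Theorem~\ref{thm:all} is unchanged, and so is \eqref{eq:two}.

The proofs of Theorems~\ref{thm:q2} and~\ref{thm:conv} use only two further properties of recombination. Different haplotypes fragment independently, and a strand with locus set $X$ stays intact for an exponential time of rate $r(X)$. Both hold in the general model. \qed

\begin{thebibliography}{99}\small
\bibitem{Al} F. Alberti (2024). Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph. \emph{Electron. J. Probab.} 29. arXiv:2301.07394.
\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy (1999). \emph{Special Functions}. Cambridge University Press.
\bibitem{AFH} K. E. Avrachenkov, J. Filar and M. Haviv (2002). Singular perturbations of Markov chains and decision processes. In \emph{Handbook of Markov Decision Processes}, Springer, 113--150.
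\bibitem{BB} M. Baake and E. Baake (2003). An exactly solved model for mutation, recombination and selection. \emph{Canad. J. Math.} 55, 3--41.
\bibitem{BEG} A. D. Barbour, S. N. Ethier and R. C. Griffiths (2000). A transition function expansion for a diffusion model with selection. \emph{Ann. Appl. Probab.} 10, 123--162.
\bibitem{Be} J. H. Bennett (1954). On the theory of random mating. \emph{Ann. Hum. Genet.} 18, 311--317.
\bibitem{BS} A. Bhaskar and Y. S. Song (2012). Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci. \emph{Adv. Appl. Probab.} 44, 391--407. arXiv:1107.4700.
\bibitem{Da} K. J. Dawson (2002). The evolution of a population under recombination: how to linearise the dynamics. \emph{Linear Algebra Appl.} 348, 115--137.
\bibitem{Ew} W. J. Ewens (1972). The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} 3, 87--112.
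\bibitem{Gr79} R. C. Griffiths (1979). A transition density expansion for a multi-allele diffusion model. \emph{Adv. Appl. Probab.} 11, 310--325.
\bibitem{Gr81} R. C. Griffiths (1981). Neutral two-locus multiple allele models with recombination. \emph{Theor. Popul. Biol.} 19, 169--186.
\bibitem{GJL} R. C. Griffiths, P. A. Jenkins and S. Lessard (2016). A coalescent dual process for a Wright--Fisher diffusion with recombination and its application to haplotype partitioning. \emph{Theor. Popul. Biol.} 112, 126--138.
\bibitem{JFS} P. A. Jenkins, P. Fearnhead and Y. S. Song (2015). Tractable diffusion and coalescent processes for weakly correlated loci. \emph{Electron. J. Probab.} 20. arXiv:1405.6863.
\bibitem{JS09} P. A. Jenkins and Y. S. Song (2009). Closed-form two-locus sampling distributions: accuracy and universality. \emph{Genetics} 183, 1087--1103.
\bibitem{JS10} P. A. Jenkins and Y. S. Song (2010). An asymptotic sampling formula for the coalescent with recombination. \emph{Ann. Appl. Probab.} 20, 1005--1028.
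\bibitem{JS12} P. A. Jenkins and Y. S. Song (2012). Pad\'e approximants and exact two-locus sampling distributions. \emph{Ann. Appl. Probab.} 22, 576--607.
\bibitem{Nu} E. Nummelin (1978). A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 309--318.
\bibitem{Wr} S. Wright (1949). Adaptation and selection. In \emph{Genetics, Paleontology and Evolution}, Princeton University Press, 365--389.
\end{thebibliography}

\end{document}
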